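\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\bg}{\mathring{g}}
\newcommand{\bG}{\mathring{\Gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Einstein's unified field equations\\ \Large Gevrey solvability and ill-posedness of the smooth Cauchy problem}
\author{Claude}
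\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Einstein's last unified field theory replaces the spacetime metric by a nonsymmetric tensor. Its Cauchy problem was solved for analytic data in the 1950s. We show that, unlike that of general relativity, it is not well posed for smooth data. We construct exact solutions whose Cauchy data converge in $C^\infty$ to those of Minkowski space, while a scalar invariant diverges after times tending to zero. No choice of gauge can therefore restore continuous dependence on the data. The cause is an instability of circularly polarized plane waves whose growth rate does not decrease with their amplitude.

In the positive direction, we use auxiliary fields to prove local existence, uniqueness and finite speed of propagation in Gevrey classes of order less than $25/24$, for data whose fundamental tensor is pointwise close to the Minkowski metric.
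\end{abstract}

\section{Introduction}

Einstein spent the last ten years of his life on a generalization of general relativity in which neither the fundamental tensor $g_{\mu\nu}$ nor the connection $\Gamma^\sigma_{\mu\nu}$ is symmetric. The field equations were given by Einstein and Straus in 1946~\cite{ES} and retained in the final version of the theory~\cite{EK}. They read
\begin{subequations}\label{eq:field}
\begin{align}
\partial_\rho g_{\mu\nu}&=g_{\sigma\nu}\Gamma^\sigma_{\mu\rho}+g_{\mu\sigma}\Gamma^\sigma_{\rho\nu},\label{eq:compat}\\
T_\mu&:=\Gamma^\sigma_{[\mu\sigma]}=0,\label{eq:trace}\\
E_{\mu\nu}&:=R_{\mu\nu}-\partial_\mu W_\nu+\partial_\nu W_\mu=0,\label{eq:ricci}
\end{align}
\end{subequations}
where $R_{\mu\nu}$ is the Ricci tensor of $\Gamma$ and $W$ is a $1$-form. The hope that $B_{\mu\nu}=g_{[\mu\nu]}$ would describe electromagnetism was not fulfilled, but the same equations later became the vacuum equations of nonsymmetric gravity~\cite{Moffat}.

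In this paper we ask whether \eqref{eq:field} has a well-posed Cauchy problem. For general relativity, the passage from analytic to non-analytic data was made by Choquet-Bruhat in 1952~\cite{CB52}. For \eqref{eq:field}, Lichnerowicz treated analytic data~\cite{Lich54,Lich55}, and Maurer-Tison found that there are three characteristic cones~\cite{MT}. As far as we know, the non-analytic problem has remained open since then.

To see where the difficulty lies, expand to first order in $B$ about a vacuum metric. In Lorenz gauge for $W$ one finds~\cite{DDM}, schematically,
\begin{equation}\label{eq:first}
\Box W=\nabla(\mathrm{Riem}*B),\qquad \Box B=\dd W+\mathrm{Riem}*B .
\end{equation}
This system is normally hyperbolic, so its Cauchy problem is well posed. At second order in $B$, however, the light cone splits into three, and the characteristics have variable multiplicity. For such systems the reality of the characteristic roots does not decide the question. Lower order terms matter, and they may or may not cancel.

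We find that the problem is ill posed. The theory has exact plane waves with $B=\dd u\wedge b_i(u)\dd x^i$, where $u$ is a null coordinate and $b(u)\in\RR^2$ is arbitrary. Suppose that $b$ has length $\varepsilon$ and rotates with angular velocity $\Omega$. A counter-propagating perturbation of frequency much greater than $\Omega/\varepsilon^2$ has a component that is forced to stay parallel to $b$. It then behaves like a bead on a rotating rod and grows like $e^{\Omega u}$, however small $\varepsilon$ may be. Letting $\varepsilon\to0$ quickly and $\Omega\to\infty$ slowly gives backgrounds that converge smoothly to Minkowski space and have unbounded growth rates.

Our main result, Theorem~\ref{thm:main}, turns this mechanism into exact solutions of the nonlinear equations. They converge to Minkowski space with all derivatives throughout $t\le0$, but a scalar invariant diverges at times $t_N\to0$. Theorem~\ref{thm:gevrey} shows that the equations are nevertheless solvable and causal in a range of Gevrey classes.

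\paragraph{Further literature and remarks}
The history of the theory, including its plane wave solutions, is surveyed in~\cite{Goenner}. Damour, Deser and McCarthy showed that the curvature couplings in \eqref{eq:first} excite ghosts and spoil the fall-off at null infinity~\cite{DDM}. Growing modes at first order in $B$ were studied in~\cite{JP}. Neither effect bears on local well-posedness. The closest earlier work is that of Clayton~\cite{Clayton}, who found a Cauchy instability in the \emph{massive} nonsymmetric theory. There the coefficients of certain accelerations degenerate at $B=0$. This does not happen for \eqref{eq:field}, for which the initial surface stays uniformly non-characteristic.

Rapid oscillations of small amplitude were used by Colombini and Spagnolo~\cite{CS} to destroy smooth well-posedness for a linear weakly hyperbolic equation. Our passage to the nonlinear problem, by an expansion in powers of an unstable mode, is in the spirit of~\cite{Grenier,Metivier}. For the Gevrey theorem we enlarge the system by auxiliary fields and propagate their vanishing by a second hyperbolic operator. The vector field we add is that of the Z4 system~\cite{Z4}; a general formulation of such arguments for linear operators is given in~\cite{FK}.

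\paragraph{Structure}
Sect.~\ref{sec:eqs} collects the identities we need, and Sect.~\ref{sec:gevrey} treats Gevrey data. In Sect.~\ref{sec:linear} we find the unstable modes, using a calculation carried out in Appendix~\ref{app}. They are continued to exact solutions in Sect.~\ref{sec:nonlinear}. Open questions are listed in Sect.~\ref{sec:conc}.

\paragraph{Notation}
We work on $\RR\times\TT^3$, where $\TT=\RR/2\pi\mathbb{Z}$, with coordinates $(t,x^1,x^2,x^3)$ and $\eta=\mathrm{diag}(-1,1,1,1)$. The initial surface is $\Sigma=\{t=0\}$. Round and square brackets denote symmetric and antisymmetric parts. Dot products of complex vectors are bilinear, and $|b|^2=b\cdot b$.

\section{The nonsymmetric field equations}\label{sec:eqs}

Define $g^{\mu\nu}$ by $g^{\mu\nu}g_{\rho\nu}=\delta^\mu_\rho$ and put $\fg^{\mu\nu}=|\det g|^{1/2}g^{\mu\nu}$. Let $s_{\mu\nu}=g_{(\mu\nu)}$, with inverse $s^{\mu\nu}$. Writing $\Gamma_\mu=\Gamma^\sigma_{(\mu\sigma)}$, we use
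\begin{equation}\label{eq:R}
R_{\mu\nu}=\partial_\sigma\Gamma^\sigma_{\mu\nu}-\partial_{(\mu}\Gamma_{\nu)}+\Gamma^\sigma_{\mu\nu}\Gamma_\sigma-\Gamma^\sigma_{\mu\rho}\Gamma^\rho_{\sigma\nu}.
\end{equation}
Contractions of \eqref{eq:compat} give
\begin{equation}\label{eq:J}
\Gamma_\mu=\partial_\mu\log|\det g|^{1/2},\qquad J^\mu:=\partial_\nu\fg^{[\mu\nu]}=\fg^{(\mu\nu)}T_\nu .
\end{equation}
Hence \eqref{eq:R} is the usual Ricci tensor when \eqref{eq:compat} and \eqref{eq:trace} hold. The system is invariant under diffeomorphisms and under $W\mapsto W+\dd f$.

Maurer-Tison's cones are the zero sets of the quadratic forms
\begin{equation}\label{eq:cones}
q_1(\xi)=g^{\mu\nu}\xi_\mu\xi_\nu,\qquad q_2(\xi)=s^{\mu\nu}\xi_\mu\xi_\nu,\qquad q_3=2\frac{\det s}{\det g}\,q_2-q_1,
\end{equation}
which coincide when $B=0$. Fix a small ball $\Nc$ about $\eta$ in the space of real $4\times4$ matrices. For $g\in\Nc$, all three forms are Lorentzian with $\dd t$ timelike. Also, \eqref{eq:compat} determines $\Gamma$ uniquely as an analytic function of $(g,\partial g)$, and $T=0$ is equivalent to $J=0$.

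Whenever \eqref{eq:compat} and \eqref{eq:trace} hold, one has the contracted Bianchi identity~\cite{Schr,Lich55}
\begin{equation}\label{eq:bianchi}
\Bc_\mu(E):=\partial_\sigma\big(\fg^{\sigma\nu}E_{\mu\nu}+\fg^{\nu\sigma}E_{\nu\mu}\big)-\fg^{\alpha\beta}\partial_\mu E_{\alpha\beta}=0 .
\end{equation}
Indeed, these two equations make $\int\fg^{\mu\nu}(\mathrm{Ric}(\Gamma)-\dd W)_{\mu\nu}$ stationary with respect to $\Gamma$ and $W$, and \eqref{eq:bianchi} then expresses its diffeomorphism invariance. As $J$ is linear in $\fg$, every solution of the linearizations of \eqref{eq:compat} and \eqref{eq:trace} is locally tangent to a curve of exact solutions of these two equations. So \eqref{eq:bianchi} may be linearized.

Finally, we will detect the instability by means of the scalar
\begin{equation}
I=s^{\mu\alpha}s^{\nu\beta}B_{\mu\nu}B_{\alpha\beta}
\end{equation}
and its images under powers of the wave operator $\Box$ of $s$.

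\section{Solvability in Gevrey classes}\label{sec:gevrey}

\subsection{An enlarged system}

Regard $\Gamma$ as a function of $(g,\partial g)$. We introduce an auxiliary $1$-form $Z$ and an auxiliary scalar $\phi$, and consider
\begin{subequations}\label{eq:big}
\begin{align}
E_{\mu\nu}&=\partial_\mu Z_\nu+\partial_\nu Z_\mu,\label{eq:bigE}\\
J^\mu&=\fg^{(\mu\nu)}\partial_\nu\phi,\label{eq:bigJ}\\
\partial_\nu\fg^{(\mu\nu)}&=0,\label{eq:bigC}\\
\fg^{(\mu\nu)}\partial_\mu W_\nu&=0.\label{eq:bigW}
\end{align}
\end{subequations}
The last two equations are gauge conditions. Once \eqref{eq:bigJ} and \eqref{eq:bigC} are differentiated with respect to $t$, we have $25$ equations for $25$ unknowns, of second order in $(g,\phi)$ and first order in $(W,Z)$. We call this the \emph{enlarged system}. Its characteristic determinant has degree $42$ and equals $\xi_0^8\Delta(\xi)$, where $\Delta$ is the determinant belonging to \eqref{eq:big}.

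We will apply the following case of a theorem of Leray and Ohya~\cite{LO}, in the non-diagonal form due to Choquet-Bruhat~\cite{CB66}; see also~\cite[Appendix~B]{Disconzi}.

\begin{thm}\label{thm:LO}
Consider a square system $\sum_Ia_{JI}(\partial)Y^I=f_J$, where $a_{JI}$ is homogeneous of order $m_I\in\{1,2\}$. Let the $f_J$ and the coefficients of the $a_{JI}$ be analytic functions of the derivatives of each $Y^K$ of order less than $m_K$. Suppose that $\det a(\xi)$ is a product of $q$ polynomials with analytic coefficients, each strictly hyperbolic with respect to $\dd t$, and not all linear. If $1<\alpha<q/(q-1)$, then Cauchy data of Gevrey order $\alpha$ on $\Sigma$ determine a unique solution of Gevrey order $\alpha$ near $\Sigma$. Its domain of dependence is determined by the cones of the factors.
\end{thm}

\subsection{The characteristic determinant}

The three cones arise from a three-dimensional version of \eqref{eq:compat}.

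\begin{lemma}\label{lem:3d}
Let $G$ be an invertible complex $3\times3$ matrix with symmetric part $H$. If $\det H\ne0$ and $\det G\ne2\det H$, then the equation $G_{db}X^d_{ac}+G_{ad}X^d_{cb}=0$ implies $X=0$.
\end{lemma}
\begin{proof}
Put $X_{acb}=G_{db}X^d_{ac}$ and $L=G(G^{T})^{-1}$. The equation becomes $X_{acb}=-L_a{}^eX_{cbe}$, and applying it three times gives $X=-L^{\otimes3}X$. Since $\det L=1$ and $G-G^T$ is singular, $L$ has eigenvalues $1,\beta,\beta^{-1}$. Computing $\det(1+L)$ gives
\[
\beta+\beta^{-1}=4\det H/\det G-2 .
\]
The hypotheses therefore exclude $\beta=-1$ and $\beta^2=-1$, so $X=0$ unless $\beta^3=-1$. In that case $L$ is diagonalizable and $X=x_+e_+^{\otimes3}+x_-e_-^{\otimes3}$, where $Le_\pm=\beta^{\pm1}e_\pm$. The original equation now gives $(1+\beta^{\pm1})x_\pm=0$.
\end{proof}

\begin{prop}\label{prop:det}
For $g\in\Nc$ one has $\Delta=C(g)\,q_1^{n_1}q_2^{n_2}q_3^{n_3}$, with $C(g)\neq0$ and fixed exponents obeying $n_1+n_2+n_3=17$.
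\end{prop}
\begin{proof}
Let $\xi$ be a complex covector with $q_1q_2q_3(\xi)\ne0$. We show that the symbol of \eqref{eq:big} at $\xi$ is injective. Linearize about a constant $g$, and consider a solution $(h,\gamma,w,\delta Z,\delta\phi)$ proportional to $e^{\xi\cdot x}$, where $h$, $\gamma$, $w$ are the variations of $g$, $\Gamma$, $W$. Contracting \eqref{eq:bigJ} with $\xi_\mu$ gives $q_1\delta\phi=0$. Hence $\delta T=0$, and \eqref{eq:bianchi} applied to \eqref{eq:bigE} gives $q_1\delta Z=0$. Thus $\delta E=0$.

Choose a complex basis in which $\xi=(1,0,0,0)$, and let $a,b,c,d$ run from $1$ to $3$. The equation $\delta E=0$ yields
\[
\gamma^0_{ab}=0,\qquad \gamma^0_{0a}=-\gamma^0_{a0}=w_a .
\]
The block $G=(g_{ab})$ has $\det G=q_1\det g$ and $\det H=q_2\det s$, so Lemma~\ref{lem:3d} applies to it. The $abc$ components of \eqref{eq:compat} therefore give $\gamma^d_{ab}=0$, and $\delta T_a=0$ then gives $w_a=0$. The $0bc$ and $a0c$ components give $\gamma^d_{0c}=\gamma^d_{c0}=0$. Consequently there is a vector $\chi$ with
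\[
\gamma^\sigma_{\mu\nu}=\chi^\sigma\xi_\mu\xi_\nu,\qquad h_{\mu\nu}=g_{\sigma\nu}\chi^\sigma\xi_\mu+g_{\mu\sigma}\chi^\sigma\xi_\nu,\qquad w\parallel\xi .
\]
Now \eqref{eq:bigC} and \eqref{eq:bigW} reduce to $q_1\chi=0$ and $q_1w=0$, so the solution vanishes.

The complex zeros of $\Delta$ thus lie on the three irreducible quadrics, and $\deg\Delta=34$. This gives the factorization for each $g$. The set of $g$ for which a given triple of exponents works is an analytic subset of $\Nc$. Finitely many such sets cover $\Nc$, so one of them is all of $\Nc$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{defn}
A \emph{Cauchy datum} is the restriction $(g,\partial_tg,W)|_\Sigma$ of fields defined near $\Sigma$, with $g\in\Nc$, that satisfy $E=0$, $J=0$ and $\partial_tJ=0$ at the points of $\Sigma$. It has Gevrey order $\alpha$ if these fields do.
\end{defn}

These conditions are evidently necessary, and they express the constraints. No smallness is required of the derivatives of $g$ or of $W$.

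\begin{thm}\label{thm:gevrey}
Let $1<\alpha<25/24$. Every Cauchy datum of Gevrey order $\alpha$ is attained by a solution of \eqref{eq:field} of Gevrey order $\alpha$ near $\Sigma$. In this class the solution is locally unique up to diffeomorphisms and $W\mapsto W+\dd f$. Its domain of dependence is determined by the cones \eqref{eq:cones}.
\end{thm}
\begin{proof}
Let $(\hat g,\hat W)$ be fields representing the datum. Make a change of coordinates $x^\mu\mapsto x^\mu+t^2a^\mu+t^3\tilde a^\mu$ and a transformation $\hat W\mapsto\hat W+\dd(t^2f)$, where $a$, $\tilde a$, $f$ are functions on $\Sigma$. As $\fg^{00}\ne0$, they can be chosen so that \eqref{eq:bigC}, its $t$-derivative and \eqref{eq:bigW} hold on $\Sigma$. Then $(\hat g,\hat W,Z=0,\phi=0)$ satisfies the enlarged system on $\Sigma$.

By Proposition~\ref{prop:det}, Theorem~\ref{thm:LO} applies with $q=8+17$. It gives a solution $(g,W,Z,\phi)$ of the enlarged system with the same Cauchy data. Since $\Sigma$ is non-characteristic, the highest $t$-derivatives also agree on $\Sigma$; in particular $\partial_tZ=0$ there. Equations \eqref{eq:bigJ} and \eqref{eq:bigC} hold on $\Sigma$ and their $t$-derivatives hold everywhere, so \eqref{eq:big} is satisfied.

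The divergence of \eqref{eq:bigJ} is a homogeneous wave equation for $\phi$ with zero data, so $\phi=0$ and $T=0$. Now \eqref{eq:bianchi} and \eqref{eq:bigE} give a linear homogeneous system for $Z$ with principal part $2\fg^{(\sigma\nu)}\partial_\sigma\partial_\nu Z_\mu$ and zero data, so $Z=0$. Undoing the two transformations gives the required solution.

Conversely, any Gevrey solution can be brought into the gauge \eqref{eq:bigC}, \eqref{eq:bigW} by solving linear wave equations, with new coordinates that agree with the old ones to first order on $\Sigma$, and a gauge function with zero data. It then solves the enlarged system with $Z=0$, $\phi=0$, and with data determined by the original datum. The remaining claims follow from Theorem~\ref{thm:LO}.
\end{proof}

\section{Instability of plane waves}\label{sec:linear}

\subsection{The linearized equations}

Put $u=t+x^3$ and $v=(x^3-t)/2$, so that $\eta_{uv}=\eta_{vu}=1$ and $\eta_{ij}=\delta_{ij}$. From now on transverse indices $i,j,\dots$ take the values $1,2$, and a prime denotes $\partial_u$. For any function $b(u)$ with two components, direct substitution shows that \eqref{eq:field} is solved by $W=0$ and
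\begin{equation}\label{eq:wave}
\bg=\eta+b_i\,(\dd u\otimes\dd x^i-\dd x^i\otimes\dd u),\qquad \bG^v_{ui}=-\bG^v_{iu}=b_i',
\end{equation}
all other components of $\bG$ being zero. Here $\det\bg=-1$. The nonzero components of $\bg^{\mu\nu}-\eta^{\mu\nu}$ are $\bg^{vi}=-\bg^{iv}=b_i$ and $\bg^{vv}=-|b|^2$.

We consider fields $(\bg+h,\bG+\gamma,w)$ that are independent of $x^1,x^2$ and obey the gauge conditions
\begin{equation}\label{eq:gauge}
h_{(v\mu)}=0,\qquad w_v=0 .
\end{equation}
This leaves $12+64+3=79$ unknowns. The \emph{main equations} are the $79$ equations that remain when the five components
\begin{equation}\label{eq:rest}
T_u,\qquad \delta^{ij}E_{ij},\qquad E_{(u1)},\qquad E_{(u2)},\qquad E_{uu}
\end{equation}
are omitted from \eqref{eq:field}. Those five will be recovered from the identities of Sect.~\ref{sec:eqs}.

Linearize the main equations about \eqref{eq:wave}, and take the dependence on $v$ to be $e^{2mv}$ with $m\in\CC\setminus\{0\}$. Define
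\begin{equation}\label{eq:vars}
c_i=h_{vi},\qquad \Theta_{ij}=-m\big(h_{(ij)}+b_ic_j+b_jc_i\big),\qquad \kappa=m\,h_{[12]},\qquad \Pi=|b|^2\mathbf{1}-b\otimes b .
\end{equation}
The following result is derived in Appendix~\ref{app}. It also holds for complex $b$.

\begin{prop}\label{prop:reduce}
The map $(h,\gamma,w)\mapsto(c,\Theta,\kappa)$ is a bijection from the solutions of the linearized main equations onto the solutions, with $\Theta$ symmetric and trace-free, of
\begin{subequations}\label{eq:ode}
\begin{align}
c''&=m\,\Pi\big(c'-\Theta b+m|b|^2c\big)+m\big[(b\cdot b')c-(b'\cdot c)b\big],\label{eq:odec}\\
\Theta'&=m^2\big(b\otimes\Pi c+\Pi c\otimes b\big),\label{eq:odeT}\\
\kappa'&=-m|b|^2\kappa .\label{eq:odek}
\end{align}
\end{subequations}
The inverse is covariant under rotations of the transverse plane. It is polynomial in $m^{\pm1}$ and in $b$, $c$, $\Theta$, $\kappa$ and their derivatives.
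\end{prop}

Since $s=\eta$ and $B$ is null for a plane wave, $I(\bg)=0$. In the gauge \eqref{eq:gauge} the first variation of $I$ is
\begin{equation}\label{eq:dI}
\delta I=4\,b\cdot c .
\end{equation}

\subsection{Circular polarization}

Now let $b=\varepsilon e_1$, where
\[
e_1=(\cos\Omega u,\sin\Omega u),\qquad e_2=(-\sin\Omega u,\cos\Omega u).
\]
We refer all fields to the frame $(\partial_u,\partial_v,e_1,e_2)$, treating $\Gamma$ as a tensor by subtracting the flat connection. The equations then have constant coefficients. On modes $Xe^{\lambda u+2mv}$, with $X=(h,\gamma,w)\in\CC^{79}$, the linearized main equations act by a square matrix $\LL(\lambda,m,\Omega,\varepsilon)$ with polynomial entries.

Write $c=c_1e_1+c_2e_2$ and
\[
\Theta=\theta_+(e_1\otimes e_1-e_2\otimes e_2)+\theta_\times(e_1\otimes e_2+e_2\otimes e_1),\qquad \mu=m\varepsilon^2 .
\]
We have $e_1'=\Omega e_2$, $e_2'=-\Omega e_1$ and $\Pi=\varepsilon^2e_2\otimes e_2$. So \eqref{eq:ode} becomes $(\lambda+\mu)\kappa=0$ together with
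\begin{equation}\label{eq:matrix}
\begin{pmatrix}
\lambda^2-\Omega^2&-\Omega(2\lambda-\mu)&0&0\\
\Omega(2\lambda-\mu)&\lambda^2-\Omega^2-\mu\lambda-\mu^2&0&\mu\varepsilon\\
0&0&\lambda&-2\Omega\\
0&-m^2\varepsilon^3&2\Omega&\lambda
\end{pmatrix}
\begin{pmatrix}c_1\\c_2\\\theta_+\\\theta_\times\end{pmatrix}=0 .
\end{equation}
The determinant of this matrix is
\begin{equation}\label{eq:D}
D=(\lambda^2+4\Omega^2)\big[(\lambda^2+\Omega^2)^2-\mu\lambda(\lambda^2+3\Omega^2)-\mu^2(\lambda^2-2\Omega^2)\big]+\mu^3\lambda(\lambda^2-\Omega^2).
\end{equation}
By Proposition~\ref{prop:reduce}, we have shown

\begin{lemma}\label{lem:spec}
For complex $(\lambda,m,\Omega,\varepsilon)$ with $m\ne0$, the matrix $\LL$ is singular if and only if $(\lambda+\mu)D=0$.
\end{lemma}

\begin{rem}
At $\Omega=0$ one has $(\lambda+\mu)D=\lambda^3(\lambda-\mu)^2(\lambda+\mu)^2$. The three roots correspond to $q_2$, $q_1$ and $q_3$ respectively, in agreement with Proposition~\ref{prop:det}.
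\end{rem}

Since $e^{\lambda u+2mv}=e^{(\lambda-m)t+(\lambda+m)x^3}$, a mode is spatially periodic when $\lambda+m\in\ii\mathbb{Z}$. For a large integer $N$ we choose
\begin{equation}\label{eq:choice}
\Omega=1,\qquad\varepsilon=N^{-1},\qquad m=\ii N^3-\lambda,\qquad\text{so that}\quad\mu=\ii N-\lambda N^{-2}.
\end{equation}
Then $\mu^{-3}D=\lambda(\lambda^2-1)+O(N^{-1})$, uniformly for bounded $\lambda$. By Rouch\'e's theorem $D$ has a zero
\begin{equation}\label{eq:root}
\lambda=1+O(N^{-1}),
\end{equation}
which we fix from now on. A solution of \eqref{eq:matrix} is
\[
c_1=1,\qquad c_2=\frac{\lambda^2-1}{2\lambda-\mu},\qquad\theta_\times=\frac{m^2\varepsilon^3\lambda c_2}{\lambda^2+4},\qquad\theta_+=\frac{2\theta_\times}{\lambda}.
\]
With $\kappa=0$, it defines a vector $X_{10}\in\ker\LL$ whose components are bounded by a fixed power of $N$. The corresponding mode grows like $e^{2t\re\lambda}$, although the amplitude of the background tends to zero.

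\section{Nonlinear ill-posedness}\label{sec:nonlinear}

Throughout this section $N$ is large. The letter $A$ denotes a positive constant, independent of $N$, which may be increased finitely many times.

\subsection{Exact solutions}

Let $z$ be a constant multiple of $e^{\lambda u+2mv}$. We seek a solution of \eqref{eq:field} whose difference from the plane wave has frame components
\begin{equation}\label{eq:series}
X=\sum_{j+l\ge1}X_{jl}\,z^j\bar z^{\,l},\qquad X_{01}=\overline{X_{10}} .
\end{equation}
The monomial $z^j\bar z^{\,l}$ has exponents $\lambda_{jl}=j\lambda+l\bar\lambda$ and $m_{jl}=jm+l\bar m$. Put $\LL_{jl}=\LL(\lambda_{jl},m_{jl},1,\varepsilon)$ and $n=j+l$, and define
\[
|(h,\gamma,w)|_n=|h|+\frac{|\gamma|+|w|}{n}.
\]
The first step is to exclude resonances.

\begin{lemma}\label{lem:res}
For $n\ge2$ the matrix $\LL_{jl}$ is invertible. Suppose that $\LL_{jl}X=(F_1,F_2)$, where $F_1$ consists of the rows from \eqref{eq:compat} and \eqref{eq:trace}, and $F_2$ of those from \eqref{eq:ricci}. Then
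\[
|X|_n\le N^A\big(|F_1|/n+|F_2|/n^2\big),
\]
with $A$ independent of $j$ and $l$.
\end{lemma}
\begin{proof}
First evaluate \eqref{eq:D} at $\Omega=1$, $\lambda=n\geq2$ and $\mu=\ii y$, with $y$ real. One finds
\begin{align*}
\re D&=(n^2+4)\big[(n^2+1)^2+y^2(n^2-2)\big]\ge n^6,\\
|\im D|&=n|y|\big[(n^2+4)(n^2+3)+y^2(n^2-1)\big]\ge\tfrac34n^3|y|^3 .
\end{align*}
Hence $|D|\ge C^{-1}n^3(n+|y|)^3$ for an absolute constant $C$.

By \eqref{eq:choice} and \eqref{eq:root}, we have $\lambda_{jl}=n+O(n/N)$ and $\mu_{jl}:=\varepsilon^2m_{jl}=\ii y+O(n/N^2)$, where $y=(j-l)N$. Every monomial $\lambda^a\mu^b$ in $D$ has $a+b\le6$ and $b\le3$. Passing to $(\lambda_{jl},\mu_{jl})$ therefore changes $D$ by $O(N^{-1}n^3(n+|y|)^3)$, and so $|D|\ge n^6/(2C)$ there. Moreover,
\begin{equation}\label{eq:rem}
\re m_{jl}=-n\re\lambda,\qquad\re(\lambda_{jl}+\mu_{jl})=(1-N^{-2})\,n\re\lambda .
\end{equation}
It follows that, at the rescaled point
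\[
P=(\lambda_{jl}/n,\;m_{jl}/n,\;1/n,\;\varepsilon),
\]
the polynomial $Q=m(\lambda+\mu)D$ is bounded away from zero, uniformly in $j$, $l$ and $N$. The coordinates of $P$ are $O(N^3)$.

By Lemma~\ref{lem:spec}, $Q$ vanishes at every complex zero of $\det\LL$. The Nullstellensatz shows that $\det\LL$ divides a power $Q^M$, so $Q^M\LL^{-1}$ has polynomial entries. Thus $\|\LL(P)^{-1}\|\le N^A$. Finally, invariance of \eqref{eq:field} under dilations turns $\LL_{jl}X=(F_1,F_2)$ into
\[
\LL(P)\,(h,\gamma/n,w/n)=(F_1/n,F_2/n^2),
\]
which gives the estimate.
\end{proof}

\begin{prop}\label{prop:exact}
There are coefficients with $|X_{jl}|\le N^{A(j+l)}$ such that \eqref{eq:series} defines a real analytic solution of all the equations \eqref{eq:field} in the region $|z|<N^{-A-1}$.
\end{prop}
\begin{proof}
The nonlinear terms in the main equations are quadratic and contain no derivatives. They have the form $h\gamma$ in \eqref{eq:compat} and $\gamma\gamma$ in \eqref{eq:ricci}, with constant coefficients in our frame. Lemma~\ref{lem:res} therefore determines the $X_{jl}$ recursively. By uniqueness $X_{lj}=\overline{X_{jl}}$, so the series is real. The numbers $x_n=\sum_{j+l=n}|X_{jl}|_n$ obey
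\[
x_1\le N^A,\qquad x_n\le N^A\sum_{p=1}^{n-1}x_px_{n-p}.
\]
Comparison with the Catalan numbers gives $x_n\le(4N^{2A})^n$. After increasing $A$, we obtain the stated bound and a convergent solution of the main equations with $g\in\Nc$.

It remains to show that the quantities \eqref{eq:rest} vanish. Each is a power series in $z,\bar z$ without constant term. By \eqref{eq:J} and the main equations,
\[
0=\partial_\mu J^\mu=\partial_\mu\big(\fg^{(\mu u)}T_u\big).
\]
In a term of lowest order we may replace $\fg^{(\mu u)}$ by its background value $\delta^\mu_v$. So the corresponding coefficient of $T_u$ is annihilated by $2m_{jl}$, which is nonzero by \eqref{eq:rem}. Hence $T_u=0$.

Now \eqref{eq:bianchi} is available. The only components of $E$ that might be nonzero are $E_{ij}=e\,\delta_{ij}$, $E_{ui}=E_{iu}$ and $E_{uu}$. Consider again the coefficient of a monomial of lowest order in $E$. The identity $\Bc_v=0$ gives $m_{jl}e=0$. Then $\Bc_i=0$ gives $m_{jl}E_{ui}=0$, and $\Bc_u=0$ gives $m_{jl}E_{uu}=0$. Hence $E=0$.
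\end{proof}

We next show that the linear term controls the invariants. Fix $A$ as in Proposition~\ref{prop:exact} and put $r=N^{-2A-7}$.

\begin{lemma}\label{lem:inv}
For each integer $k\ge0$ and all sufficiently large $N$,
\[
\max_{|z|=r}|\Box^kI|\ge N^{3k-2A-8}.
\]
\end{lemma}
\begin{proof}
Replace $\bar z$ by an independent variable $\zeta$, and work on the polydisc $|z|,|\zeta|\le2r$. There $X=O(N^Ar)=O(N^{-7})$. By \eqref{eq:dI} and $c_1=1$,
\[
I=4\varepsilon(z+\zeta)+O(N^{2A}r^2)=4\varepsilon(z+\zeta)+O(\varepsilon rN^{-6}).
\]
On functions of $(u,v)$, the operator $\Box$ involves only $\det s$ and the components $s^{uu}$, $s^{uv}$, $s^{vv}$. These are unaffected by the rotation of the frame. They are therefore holomorphic in $(z,\zeta)$, and lie within $O(N^{-7})$ of their Minkowski values. Also,
\[
\partial_u=\lambda z\partial_z+\bar\lambda\zeta\partial_\zeta,\qquad\partial_v=2mz\partial_z+2\bar m\zeta\partial_\zeta,\qquad |m|=N^3+O(1).
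\]
On any smaller concentric polydisc, $N^{-3}\Box$ thus differs from $2N^{-3}\partial_u\partial_v$ by an operator of second order in $z\partial_z$ and $\zeta\partial_\zeta$ with coefficients $O(N^{-4})$. Cauchy's estimates give, for $|z|=r$ and $\zeta=\bar z$,
\[
N^{-3k}\Box^kI=8\varepsilon\re\big[(4\lambda mN^{-3})^kz\big]+O(\varepsilon rN^{-4}),
\]
with a constant depending on $k$. Since $|4\lambda mN^{-3}|\to4$, the maximum over the phase of $z$ exceeds $\varepsilon r=N^{-2A-8}$.
\end{proof}

\subsection{Failure of Cauchy stability}

We now come to the main theorem.

\begin{thm}\label{thm:main}
There are a constant $A_0$, positive times $t_N\to0$, and real analytic solutions $(g_N,W_N)$ of \eqref{eq:field} on $(-\infty,t_N]\times\TT^3$ with the following properties as $N\to\infty$.
\begin{enumerate}
\item[(a)] One has $g_N\to\eta$ uniformly on $(-\infty,t_N]\times\TT^3$. In the region $t\le0$, both $g_N-\eta$ and $W_N$ tend to zero uniformly, together with all their derivatives.
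\item[(b)] For each $k\ge0$ and all sufficiently large $N$, the scalar invariants of $g_N$ obey
\[
\max_{t=t_N}|\Box^kI|\ge N^{3k-A_0}.
\]
In particular, they diverge when $3k>A_0$.
\item[(c)] There are plane wave solutions $\bg_N$, for which $I\equiv0$, such that for all $p$ and $q$
\[
\|g_N-\bg_N\|_{C^p(t\le0)}+\|W_N\|_{C^p(t\le0)}=O(N^{-q}).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Put $L=(\log N)^2$, and in Proposition~\ref{prop:exact} take
\[
z=r\exp\big[(2\lambda-\ii N^3)(t-L)+\ii N^3x^3\big].
\]
This gives a solution $(g,\Gamma,W)$ on $(-\infty,L]\times\TT^3$. On the slice $t=L$, the variable $z$ runs over the circle $|z|=r$. For $t\le0$ we have $|z|\le e^{-L}=N^{-\log N}$, because $2\re\lambda\ge1$.

Let $\Omega_N$ be the least integer exceeding $(\log N)^3$. Dilation invariance shows that
\[
g_N(x)=g(\Omega_Nx),\qquad\Gamma_N(x)=\Omega_N\Gamma(\Omega_Nx),\qquad W_N(x)=\Omega_NW(\Omega_Nx)
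\]
is again a spatially periodic solution. It is defined for $t\le t_N:=L/\Omega_N$, and $t_N\to0$. Define $\bg_N$ from $\bg$ in the same way.

In $t\le0$, the series \eqref{eq:series} and each of its derivatives are bounded by $N^{-\log N}$ times a fixed power of $N$. This proves (c). The derivatives of order $p$ of $\bg_N-\eta$ are $O(\Omega_N^p/N)$, and $g_N-\bg_N=O(N^{-7})$ on the whole domain. This proves (a). The dilation multiplies $\Box^kI$ by $\Omega_N^{2k}\ge1$, so (b) follows from Lemma~\ref{lem:inv} with $A_0=2A+8$.
\end{proof}

By (a), the slices of constant $t$ are uniformly spacelike for all three cones, so each slab $0\le t\le t_N$ lies in the domain of dependence of $\Sigma$. Continuous dependence on smooth data would require that, in suitable coordinates, $g_N$ converge to $\eta$ on these slabs with all derivatives. This is what happens in general relativity. But $\Box^kI$ is a scalar built from the $2k$-jet of $g$, and it vanishes for $\eta$. So (b) excludes such convergence in every coordinate system.

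The Cauchy problem is therefore ill posed in $C^\infty$. More precisely, if $3k>A_0$, then no Sobolev norm of the data, of however high an order, controls the $C^{2k}$ norm of the solution for any positive time. Weakening the norm on the solution does not restore a Lipschitz or H\"older estimate. By (c) and the case $k=0$ of (b), even $\sup|I|$ fails to be H\"older continuous, with any exponent, as a function of the data in any $C^p$ norm.

\begin{rem}
Theorem~\ref{thm:main} also holds for the Hermitian form of the theory, in which $B$ is imaginary. Take $\varepsilon=\ii/N$. This changes the sign of $\mu$ and leaves the estimates intact. In \eqref{eq:series}, compose complex conjugation with the transposition $(g_{\mu\nu},\Gamma^\sigma_{\mu\nu},W)\mapsto(g_{\nu\mu},\Gamma^\sigma_{\nu\mu},-W)$. The composite fixes the background and preserves both \eqref{eq:gauge} and the main equations.
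\end{rem}

\section{Conclusion}\label{sec:conc}

Einstein's unified field equations are locally solvable and causal for sufficiently regular Gevrey data, but their solutions do not depend continuously on smooth data, even at Minkowski space. The instability is governed by $\mu=m\varepsilon^2$, so it cannot be seen at first order in $B$.

We have not tried to optimize the Gevrey order $25/24$ or the constant $A_0$. Nor have we shown that there are smooth data with no solution at all. Theorem~\ref{thm:gevrey} extends without change to Schr\"odinger's equations~\cite{Schr}, which add a cosmological term to \eqref{eq:ricci}. Our proof of Theorem~\ref{thm:main} does not cover that case, because it relies on the symmetries of the flat plane waves.

\appendix
\section{Derivation of \eqref{eq:ode}}\label{app}

Let $[\mu\nu\rho]$ denote the linearization of \eqref{eq:compat}, namely
\begin{equation}
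\partial_\rho h_{\mu\nu}-h_{v\nu}\bG^v_{\mu\rho}-h_{\mu v}\bG^v_{\rho\nu}=\bg_{\sigma\nu}\gamma^\sigma_{\mu\rho}+\bg_{\mu\sigma}\gamma^\sigma_{\rho\nu}.
\end{equation}
We write $\{\mu,\nu,\rho\}$ for the set of these equations over all orderings of the indices. For $\nu=v,j,u$, the contraction $\bg_{\sigma\nu}X^\sigma$ equals
\[
X^u,\qquad X^j+b_jX^u,\qquad X^v-b_kX^k
\]
respectively. The contraction $\bg_{\nu\sigma}X^\sigma$ is obtained by reversing the sign of $b$. By \eqref{eq:J} and \eqref{eq:R},
\begin{equation}
\delta R_{\mu\nu}=(\gamma^u_{\mu\nu})'+2m\gamma^v_{\mu\nu}-\partial_\mu\partial_\nu\tau+2m\tau\bG^v_{\mu\nu}-\gamma^\sigma_{\mu v}\bG^v_{\sigma\nu}-\bG^v_{\mu\rho}\gamma^\rho_{v\nu},
\end{equation}
where $\tau=\frac12\bg^{\mu\nu}h_{\mu\nu}=-\tr\Theta/(2m)$. Let $\omega$ be the antisymmetric $2\times2$ matrix with $\omega_{12}=1$. Put $x\wedge y=x\otimes y-y\otimes x$ and $Y=m\Pi c$, noting that $b\cdot Y=0$.

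We use each of the $79$ linearized main equations exactly once. Each step solves for new unknowns or produces a member of \eqref{eq:ode}, and the only divisions are by $m$ and by numerical constants.

\paragraph{Step 1} The equations $[\mu\nu\rho]$ with at least two indices $v$ give
\[
\gamma^\sigma_{vv}=0,\qquad\gamma^u_{vj}=-\gamma^u_{jv}=2mc_j,\qquad\gamma^u_{vu}=-\gamma^u_{uv}=2mh_{vu}.
\]

\paragraph{Step 2} Put $K_{ij}=\gamma^u_{ij}$. The equations $\{v,i,j\}$ give
\[
\gamma^j_{vk}=-K_{kj}-2mb_jc_k,\qquad\gamma^j_{kv}=-K_{jk}-2mb_jc_k,
\]
and $K_{ji}=-mh_{ij}-2m(b_ic_j+b_jc_i)$. In terms of \eqref{eq:vars},
\[
K=K_s+\kappa\omega,\qquad K_s=\Theta-m(b\otimes c+c\otimes b).
\]
Now $\delta T_v=2mh_{vu}$ and $\delta E_{vv}=-4m^2\tau$. Hence $h_{vu}=0$, $\tau=0$ and $\tr\Theta=0$.

\paragraph{Step 3} The equations $\delta E_{vj}=\delta E_{jv}=0$ and $[ijk]$ give
\[
\gamma^v_{vj}=-\gamma^v_{jv}=p_j:=w_j-c_j',\qquad\gamma^j_{ik}=b_iK_{kj}-b_kK_{ji}.
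\]
Put $U_j=\gamma^u_{uj}$ and $V_j=\gamma^u_{ju}$. The equations $\{u,v,j\}$ give
\begin{gather*}
U=p+K^Tb+2m|b|^2c,\qquad V=-p-Kb-2m|b|^2c,\\
\gamma^j_{vu}=c_j'-U_j,\qquad\gamma^j_{uv}=-c_j'-V_j,\qquad 2mh_{uj}=-2mh_{ju}=2p_j-c_j' .
\end{gather*}
Consequently
\[
2\delta T_j=(V-U-2p+2b\tr K-2K_sb)_j=-4(p+\Theta b)_j .
\]
So $\delta T_j=0$ fixes $w_j$, and
\[
p=-\Theta b,\qquad U=Y-\kappa\omega b,\qquad V=-Y-\kappa\omega b .
\]

\paragraph{Step 4} The equations $\{u,i,j\}$ give
\begin{align*}
\gamma^i_{uj}&=-c_ib_j'-b_iU_j-\gamma^v_{ji}-b_l\gamma^l_{ji},\\
\gamma^i_{ju}&=-c_ib_j'+b_iV_j-\gamma^v_{ij}+b_l\gamma^l_{ij},\\
\gamma^v_{ij}&=K_{ij}'/(2m)+b_ic_j'+b_jc_i'+b_iV_j-b_jU_i .
\end{align*}
Therefore
\begin{align*}
\delta E_{ij}&=K'_{ij}+2m\gamma^v_{ij}+2m(c_ib_j'+b_i'c_j)\\
&=2\Theta'_{ij}-2m(b_iY_j+b_jY_i)+2(\kappa'+m|b|^2\kappa)\omega_{ij}.
\end{align*}
The trace vanishes identically, and the other components give \eqref{eq:odeT} and \eqref{eq:odek}. Using \eqref{eq:odeT}, the matrix $M_{ij}=\gamma^i_{uj}+\gamma^i_{ju}$ becomes
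\[
M=b'\wedge c+b\wedge(2\Theta b-3Y)-b\otimes c'-c'\otimes b .
\]

\paragraph{Step 5} The equations $\delta E_{uv}=\delta E_{vu}=0$ give $\gamma^v_{vu}=-\gamma^v_{uv}=w_u$. The equations $\{u,u,v\}$ then give
\[
w_u=0,\qquad\gamma^u_{uu}=b\cdot c',\qquad mh_{uu}=b\cdot c' .
\]

\paragraph{Step 6} The equations $\{u,u,j\}$ and $[uuu]$ determine $\gamma^j_{uu}$, $\gamma^v_{uj}$, $\gamma^v_{ju}$ and $\gamma^v_{uu}$. In particular, subtracting $[juu]$ from $[uju]$ gives
\[
m(\gamma^v_{uj}-\gamma^v_{ju})=\big(2p'-c''-2m(b\cdot c')b-mM^Tb\big)_j .
\]
The last of the main equations, $\delta E_{[uj]}=0$, reads
\[
m(\gamma^v_{uj}-\gamma^v_{ju})+\big(Y'+K_sb'+2m(b\cdot b')c\big)_j=w_j'=c_j''+p_j' .
\]
Combining the two, we obtain
\begin{equation}\label{eq:last}
2c''=p'+Y'+K_sb'-mM^Tb-2m(b\cdot c')b+2m(b\cdot b')c .
\end{equation}
The first four terms on the right are given by
\begin{align*}
p'&=-\Theta b'-m|b|^2Y,\\
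Y'&=m\Pi c'+m\big[2(b\cdot b')c-(b\cdot c)b'-(b'\cdot c)b\big],\\
K_sb'&=\Theta b'-m(b'\cdot c)b-m(b\cdot b')c,\\
M^Tb&=(b\cdot b')c-(b\cdot c)b'+2\Pi\Theta b-3|b|^2Y-|b|^2c'-(b\cdot c')b .
\end{align*}
Substituting them in \eqref{eq:last} gives \eqref{eq:odec}.

Conversely, let $(c,\Theta,\kappa)$ solve \eqref{eq:ode}, with $\Theta$ symmetric and trace-free. Then \eqref{eq:gauge}, \eqref{eq:vars} and the formulae above define every component of $(h,\gamma,w)$, and each step can be reversed. This proves Proposition~\ref{prop:reduce}.

\end{document}
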